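\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rf}{\mathrm{rf}}\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tX}{\widetilde X}\newcommand{\hZ}{\widehat Z}
\newcommand{\gP}{\mathfrak P}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Fundamental groups and Iitaka volumes]{On the fundamental groups of klt pairs with a given Iitaka volume}
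\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a positive integer $d$, a DCC set $\Gamma\subset[0,1]\cap\QQ$, and a number $v>0$. We prove that only finitely many groups occur as algebraic fundamental groups of projective klt pairs of dimension $d$ with coefficients in $\Gamma$ and Iitaka volume $v$. This holds in every non-negative Kodaira dimension and needs no polarization on the Iitaka fibers, although the pairs do not form a bounded family. The same finiteness holds for the topological fundamental group whenever the general Iitaka fiber has residually finite fundamental group, in particular in Kodaira dimension at least $d-3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties are complex, and $\pi_1$ refers to the Euclidean topology.

Let $(X,B)$ be a projective pair with $\kappa:=\kappa(K_X+B)\geq0$. The leading term in the growth of its plurigenera is the \emph{Iitaka volume}
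\[
\vol_\kappa(K_X+B)=\limsup_{m\to\infty}\frac{h^0(X,\lfloor m(K_X+B)\rfloor)}{m^\kappa/\kappa!}.
\]
For a positive integer $d$, a set $\Gamma\subset[0,1]$, and $v>0$, put
\[
\gP^\Gamma(d;v)=\{(X,B)\text{ projective klt}\mid \dim X=d,\ B\in\Gamma,\ \kappa\geq0,\ \vol_\kappa(K_X+B)=v\}.
\]

Suppose that $\Gamma$ satisfies the descending chain condition (DCC). For pairs of general type, Hacon, McKernan and Xu proved two basic theorems: the volumes satisfy the DCC, and the canonical models of a given volume are bounded (\cite{HMX14,HMX18}). Z.~Li conjectured that the first one extends to Iitaka volumes (\cite{Li24}). Chen, Han and Liu formulated this for lc pairs and proved it for $d\leq3$ (\cite{CHL24}). For rational coefficients it is now known in all dimensions, by work of OpenAI and of Hu, Liu and Shen (\cite{OAI26a,OAI26b}, \cite[Corollary~1.2]{HLS26}).

This paper concerns the second theorem: what does the Iitaka volume determine about $X$? It does not determine a bounded family, even for smooth elliptic surfaces (\cite[\S4.1]{CHL24}). The boundedness theorems of \cite{JJZ25,Zhu26} therefore also fix the volume of a polarization on the Iitaka fibers. Those fibers can be arbitrary Calabi--Yau varieties, whose boundedness is open; see \cite{Xu26} for recent bounds on their cohomology. We show that the Iitaka volume nevertheless controls the fundamental group.

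Write $G^{\rf}$ for the image of a group $G$ in its profinite completion. Thus $\pi_1(X)^{\rf}$ determines the algebraic fundamental group of $X$.

\begin{thm}\label{main}
Let $d$ be a positive integer, $\Gamma\subset[0,1]\cap\QQ$ a DCC set, and $v>0$.
\begin{enumerate}
\item The groups $\pi_1(X)^{\rf}$ with $(X,B)\in\gP^\Gamma(d;v)$ fall into finitely many isomorphism classes.
\item So do the groups $\pi_1(X)$, for those $(X,B)\in\gP^\Gamma(d;v)$ whose general Iitaka fiber has residually finite fundamental group. This includes all pairs with $\kappa\geq d-3$.
\end{enumerate}
\end{thm}

We do not prove residual finiteness for fibers of dimension at least $4$, so (2) falls short of a statement for all pairs. The theorem fails for lc pairs, and it fails if the Iitaka volume is only bounded above (Example~\ref{ex:dolg}). Combined with the DCC, it gives the following analogue of the J\o rgensen--Thurston theorem on hyperbolic $3$-manifolds.

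\begin{cor}\label{cor:main}
Consider smooth projective $d$-folds of non-negative Kodaira dimension.
\begin{enumerate}
\item Each of their algebraic fundamental groups $G$ is realized with a least Iitaka volume $v_d(G)$. The function $v_d$ has well-ordered image and finite fibers.
\item For a given Iitaka volume there are only finitely many possibilities for $H_1(X,\ZZ)$, and hence for the torsion of the N\'eron--Severi group.
\end{enumerate}
\end{cor}

The fibers are handled by the next result, which also settles the case $\kappa=0$.

\begin{thm}[= Theorem~\ref{thm:zero}]\label{intro:zero}
Let $V$ range over projective canonical varieties of dimension $n$ with $K_V\sim_\QQ0$. The groups $\pi_1(V_\reg)^{\rf}$ and $\pi_1(V)^{\rf}$ are virtually abelian and fall into finitely many isomorphism classes.
\end{thm}

Here is an outline. The base of the Iitaka fibration is bounded by \cite{Bir21,HLS26}, and the fiber group contains a lattice $\Lambda$, up to finite groups. We have no bound for the locus of singular fibers. In Section~\ref{sec:mon} we show that only a part of bounded degree acts on $\Lambda$, and that the monodromy has finitely many possibilities. The use of period maps and Zarhin's trick here follows \cite{Fal83,Del87,EFGMS25}. We also lift the monodromy to an affine action in which every loop around a vertical divisor has a fixed point. In Section~\ref{sec:main}, these fixed points control both the extension class and the relations imposed by the singular fibers. They take the place of a bounded polarization.

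Theorem~\ref{intro:zero} is proved in Section~\ref{sec:zero} by bounding finite abelian groups $G$ acting on an irreducible Calabi--Yau or symplectic variety $Y$. If $Y/G$ is fibered, Section~\ref{sec:mon} applies. Otherwise we construct a Wronskian on $(Y\times Y)/G$ which vanishes to high order along the graphs of all elements of $G$ at once. The idea of comparing local positivity on diagonal products is taken from OpenAI's bound for the canonical index (\cite{OAI26b}; see \cite[\S1]{HLS26}). Our proofs rely on the recent preprints \cite{OAI26a,HLS26}, through the statements recalled in Section~\ref{sec:pre}.

\medskip
\noindent\textbf{Notation and Conventions.}
\begin{itemize}
\item A class of objects is a \emph{finite list} if it has finitely many isomorphism classes. Equivalently, every sequence in it has a subsequence with isomorphic terms.
\item A \emph{meridian} $\mu_E$ of a prime divisor $E$ is a small loop around a general point of $E$. It is defined up to conjugacy.
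\item $\langle\!\langle S\rangle\!\rangle$ is the normal subgroup generated by $S$, and $M_G$ is the group of coinvariants of a $G$-module $M$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}
Our terminology for pairs is that of \cite{KM98}. Boundaries are effective $\QQ$-divisors, and $A_X$ denotes log discrepancy. A projective klt pair with pseudo-effective log canonical divisor has a good minimal model (\cite[Theorem~11.1]{OAI26a}).

\subsection{Groups}
Let $R(G)$ be the intersection of the subgroups of finite index in $G$, so that $G^\rf=G/R(G)$. Homomorphisms map $R$ into $R$, and $R(G')=R(G)$ if $G'\subset G$ has finite index.

A finitely generated virtually abelian group is residually finite and has a largest finite normal subgroup $T$. The quotient $\Phi$ by $T$ is its \emph{crystallographic quotient}. It contains a characteristic lattice $\Lambda$ of finite index on which $\Phi/\Lambda$ acts faithfully. By Minkowski's lemma, $\Phi/\Lambda$ injects into $\GL(\Lambda/3\Lambda)$.

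\begin{lem}\label{lem:groups}
\begin{enumerate}
\item The extensions of a fixed finitely presented group by kernels of bounded order form a finite list.
\item A finitely generated virtually abelian group has finitely many conjugacy classes of elements of finite order.
\item Finitely generated virtually abelian groups with bounded rank and bounded $|T|$ form a finite list.
\end{enumerate}
\end{lem}
\begin{proof}
An extension is determined by the action of lifts of the generators on the kernel and by the values of the relators. This gives (1). Statement (2) follows from the finiteness of $H^1$ of a finite cyclic group with coefficients in a lattice. Statement (3) follows from (1) and Bieberbach's theorem.
\end{proof}

\subsection{Fundamental groups of klt pairs}
\begin{thm}\label{thm:local}
Let $(Z,\Delta)$ be a klt pair.
\begin{enumerate}
\item \textup{(\cite{Tak03})} A resolution of $Z$ induces an isomorphism on $\pi_1$.
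\item \textup{(\cite{Bra21}; see also \cite{BFMS22})} Suppose that $\Delta\geq\sum_P(1-1/m_P)P$, a finite sum with $m_P\in\ZZ_{>0}$. Then every point has a connected neighborhood $N$ such that $\pi_1(N_\reg\setminus\bigcup P)$ becomes finite after killing the $m_P$-th powers of the meridians of all branches of the $P$.
\end{enumerate}
\end{thm}
By (1), passing to a minimal model does not change $\pi_1$.

\subsection{Canonical bundle formulas and bounded bases}
A \emph{klt-trivial fibration} is a contraction $f\colon(X,B)\to Z$ of projective varieties with $(X,B)$ klt, $\dim Z>0$, and $K_X+B\sim_{\QQ,Z}0$. The canonical bundle formula gives a generalized klt pair with
\[
K_X+B\sim_\QQ f^*(K_Z+B_Z+M_Z).
\]
If $b_P$ is the coefficient of a prime divisor $P$ in $B_Z$, then $1-b_P$ is the lc threshold of $f^*P$ over the generic point of $P$. So a prime divisor $E\subset X$ dominating $P$ has multiplicity
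\begin{equation}\label{eq:mult}
m_E\leq1/(1-b_P)
\end{equation}
in $f^*P$. Its meridian maps to a conjugate of $\mu_P^{m_E}$.

\begin{defn}
Put $k=\dim Z$. We call $f$ \emph{$r$-bounded} if the nonzero coefficients of $B_Z$ lie in $[1/r,1-1/r]$, and $Z$ is isomorphic in codimension one to a normal projective variety $\hZ$ with a very ample divisor $H$ such that $H^k\leq r$ and $(B_Z+M_Z)\cdot H^{k-1}\leq r$. We identify divisors on $Z$ and $\hZ$.
\end{defn}

\begin{prop}\label{prop:base}
Let $f\colon(X,B)\to Z$ be a klt-trivial fibration with $\dim X=d$.
\begin{enumerate}
\item Let $\Gamma\subset[0,1]\cap\QQ$ be a DCC set. If $(X,B)\in\gP^\Gamma(d;v)$ and $K_X+B$ is the pullback of an ample $\QQ$-divisor, then $f$ is $r$-bounded with $\hZ=Z$ and $r=r(d,\Gamma,v)$.
\item If $B=0$, $X$ is canonical, $K_X\sim0$, $\dim Z<d$, and a resolution of $Z$ is rationally connected, then $f$ is $r$-bounded with $r=r(d)$.
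\end{enumerate}
\end{prop}
\begin{proof}
The coefficients of $B_Z$ lie in a fixed DCC set by \cite[Theorem~1.1]{HMX14}. A fixed multiple of the moduli part is b-Cartier by \cite[Corollary~1.5(ii) and Theorem~1.6]{HLS26}.

In (1), $K_Z+B_Z+M_Z$ is ample of volume $v$. By \cite[Theorems~1.4 and~1.5]{Bir21}, the coefficients of $B_Z$ lie in a finite set, and there is a very ample $H$ with $H^k$ and $(K_Z+B_Z+M_Z)\cdot H^{k-1}$ bounded. Adjunction to a curve section gives $K_Z\cdot H^{k-1}\geq-2-(k-1)H^k$, and (1) follows.

In (2), \cite[Theorem~1.7(ii)]{HLS26} provides $\hZ$ and $H$ with $H^k$ and $|K_{\hZ}\cdot H^{k-1}|$ bounded. The coefficients of $B_Z$ lie in a finite set by \cite[Theorem~1.6]{BZ16}.
\end{proof}

\subsection{Varieties with trivial canonical class}
\begin{thm}[{\cite[Theorem~0.1]{Amb05}}]\label{thm:alb}
Let $(F,B_F)$ be a projective klt pair with $K_F+B_F\sim_\QQ0$. After base change by an isogeny $A_1\to\operatorname{Alb}F$, the pair becomes a product $(Y_1,B_1)\times A_1$ over $A_1$.
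\end{thm}

By an \emph{irreducible factor} we mean a possibly singular Calabi--Yau or irreducible symplectic variety of dimension at least two, in the sense of \cite{HP19}. Such a variety $Y$ is canonical, with $K_Y\sim0$, $q(Y)=0$, and stable tangent sheaf (\cite{GGK19}). Its quasi-\'etale covers are again irreducible factors. Every smooth projective variety of smaller dimension rationally dominated by $Y$ is rationally connected, by a theorem of Lazi\'c and Peternell (see \cite[Proposition~4.2]{HLS26}).

\begin{thm}[{\cite[Theorem~1.5]{HP19}}]\label{thm:dec}
A projective klt variety with $K\sim_\QQ0$ has a finite quasi-\'etale cover which is a product of an abelian variety and irreducible factors.
\end{thm}

Let $L$ be ample on a projective variety $W$ of dimension $n$. Denote by $\epsilon(L)$ its Seshadri constant at a very general point. Denote by $\gamma(L)$ the supremum of the multiplicities at that point of effective $\QQ$-divisors $\QQ$-linearly equivalent to $L$. Counting sections gives $\gamma(L)^n\geq L^n$.

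\begin{thm}[{\cite[Lemma~3.2]{HLS26}}]\label{thm:gap}
For $n\geq2$ there is a positive integer $C_n$ with the following property. Let $W$ be a projective canonical $n$-fold with $K_W\sim_\QQ0$, and $L$ an ample divisor with $\gamma(L)>C_n\epsilon(L)$. Then there is a rational fibration $W\dashrightarrow S$, with $0<\dim S<n$, whose very general fiber is not of general type. It can be chosen equivariant for a given finite group of automorphisms preserving the class of $L$.
\end{thm}

\section{Monodromy of klt-trivial fibrations}\label{sec:mon}

\begin{nota}\label{nota}
Let $f\colon(X,B)\to Z$ be a klt-trivial fibration with general fiber $F$. Throughout this section we assume that $\pi_1(F)^\rf$ is virtually abelian. Let $\Phi$ be its crystallographic quotient, $\Lambda\subset\Phi$ the lattice, and $\Sigma\subset\pi_1(F)$ the preimage of $\Lambda$. If $F'\to F$ is the \'etale cover defined by $\Sigma$, then $\Lambda=H_1(F',\ZZ)/\mathrm{torsion}$. Its rank $2g$ is at most $2\dim F$ by Theorem~\ref{thm:alb}.

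Fix a resolution $\tX\to X$ and a dense open set $U\subset Z_\reg$ over which $\tX\to Z$ is smooth. We shrink $U$ freely. In particular we assume that there is a connected multisection $U'\subset\tX_U$, finite and \'etale over $U$. Put $\Pi=\pi_1(\tX_U)$. Since the family acquires a section over $U'$, Theorem~\ref{thm:local}(1) gives an exact sequence
\[
1\to\pi_1(F)\to\Pi\to\pi_1(U)\to1.
\]
Both $\Sigma$ and $\ker(\Sigma\to\Lambda)$ are characteristic in $\pi_1(F)$. Hence conjugation defines $\rho\colon\Pi\to\GL(\Lambda)$.

The diagonal is a section of the first projection $\tX_U\times_U\tX_U\to\tX_U$. The subgroup $\Sigma\rtimes\Pi\subset\pi_1(F)\rtimes\Pi$ therefore defines a smooth projective family over $\tX_U$, with a section, whose fibers are resolutions of the covers $F'$. Its relative Albanese is a projective abelian scheme $\mathcal A\to\tX_U$ with monodromy $\rho$. Let $X'\to U'$ be the restriction of this family to $U'$. Then $X'$ is a finite \'etale cover of $\tX_U$, with fundamental group $\Pi'=\Sigma\rtimes\pi_1(U')$, and it has an Albanese morphism $X'\to\mathcal A|_{U'}$.
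\end{nota}

\subsection{An affine action}
\begin{lem}\label{lem:affine}
There is an affine action of $\Pi$ on $\Lambda\otimes\QQ$ with linear part $\rho$ such that
\begin{enumerate}
\item $\Sigma$ acts by translations, through $\Sigma\to\Lambda$;
\item for every prime divisor $E\subset\tX\setminus\tX_U$, the meridian $\mu_E$ has a fixed point.
\end{enumerate}
In particular, $\pi_1(F)$ acts through a faithful action of $\Phi$.
\end{lem}
\begin{proof}
The Albanese morphism induces $\Pi'\to\Lambda\rtimes\pi_1(U')$. Its first component is a cocycle $c'\colon\Pi'\to\Lambda$ extending $\Sigma\to\Lambda$. Let $c$ be a cocycle representing
\[
\frac1{[\Pi:\Pi']}\operatorname{cores}[c']\in H^1(\Pi,\Lambda\otimes\QQ),
\]
and let $x\in\Pi$ act by $y\mapsto\rho(x)y+c(x)$. Let $\Pi''\supset\Sigma$ be the intersection of the conjugates of $\Pi'$. On $\Pi''$, the class $[c]$ is the average of the conjugates of $[c']$. Since $\Sigma\to\Lambda$ is $\Pi$-equivariant and $\rho(\Sigma)=1$, we obtain (1).

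For (2) we must show that $[c]$ vanishes on $\langle\mu_E\rangle$. The coefficients are rational, so we may replace $\mu_E$ by a power lying in $\Pi''$. It then suffices to show that $[c']$ is torsion on $\langle\mu\rangle$ for each conjugate $\mu$ of this power.

Such a $\mu$ is represented by a small loop around a puncture of an algebraic curve mapping to $X'$. The Albanese morphism gives a section of the induced abelian scheme on that curve. The restriction of $[c']$ to the loop is the obstruction to lifting this section to the Lie algebra over a punctured disc. A positive multiple of the section extends to the identity component of the N\'eron model, and hence lifts over a whole disc. So the obstruction is torsion.
\end{proof}

\subsection{Fibrations over curves}
When $Z$ is a curve, let $h$ be the stable height of $\mathcal A|_{U'}$ relative to $Z$. This is the degree of the Hodge bundle on a finite cover with semistable reduction, divided by the degree of that cover over $Z$.

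\begin{lem}\label{lem:curve}
Suppose that $Z$ is a curve.
\begin{enumerate}
\item We have $h\leq\deg M_Z$.
\item If $P\notin\Supp B_Z$ and $E\subset X$ is a component of $f^{-1}(P)$, then $\rho(\mu_E)$ is unipotent.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply Theorem~\ref{thm:alb} to the cover $F'$ of the geometric generic fiber, obtaining $(Y_1,B_1)\times A_1$. Let $Y$ be a resolution of the cyclic cover of $Y_1$ on which the log pluricanonical form of $(Y_1,B_1)$ becomes a power of a top form. This top form is holomorphic because the pair is klt.

Choose a finite cover $\tau\colon Z'\to Z$, dominating $U'$, over which all this is defined and $Y\times A_1$ has a semistable model $\mathcal Y\to Z'$. There is a dominant generically finite map $\mathcal Y\dashrightarrow X\times_ZZ'$. Let $\mathcal H$ be the canonical extension of the bundle of one-forms on $A_1$. Let $\mathcal L$ be the canonical extension of the line spanned by the top form on $Y$. Then $\deg\mathcal H=h\deg\tau$. Also $\deg\mathcal L\geq0$, since $\mathcal L$ is the moduli part of the family of the $(Y_1,B_1)$ (\cite{Amb05}).

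Fix a point of $Z'$, with local coordinate $s$, and local frames $\eta_1,\dots,\eta_g$ of $\mathcal H$ and $\theta$ of $\mathcal L$. For $l$ sufficiently divisible, let $\omega$ generate
\[
f_*\mathcal O_X\bigl(l(K_{X/Z}+B-f^*B_Z)\bigr)\cong\mathcal O_Z(lM_Z)
\]
near the image point. On $\mathcal Y$ we have
\begin{equation}\label{eq:wedge}
\omega=u(s)\,(\theta\wedge\eta_1\wedge\dots\wedge\eta_g)^{\otimes l}
\end{equation}
for a meromorphic function $u$. By the definition of $B_Z$, the fiber integral of $|\omega|^{2/l}$ and its reciprocal are bounded by powers of $\log|s|^{-1}$ (\cite[Theorem~A]{BJ17}). The same holds for the Hodge norms of $\theta$ and $\eta_1\wedge\dots\wedge\eta_g$. Thus $u$ is a unit. It follows that $\tau^*M_Z\sim_\QQ\det\mathcal H+\mathcal L$, which proves (1).

(2) By \eqref{eq:mult}, the fiber over $P$ is reduced. Take a small polydisc $N$ around a general point of $E$, with coordinates $(t,z)$, where $t$ is a coordinate at $P$. The relative form $\omega$ has no zeros or poles on $N$. Write $t=s^e$, and let $N'\to N$ be the corresponding cyclic cover, with coordinates $(s,z)$.

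The map from $\mathcal Y$ is finite \'etale over $N'\setminus\{s=0\}$. After enlarging $Z'$, we may therefore lift $N'\setminus\{s=0\}$ to $\mathcal Y$. The lift extends over general points of $\{s=0\}$ by properness. The forms $\theta$ and $\eta_i$ are relative logarithmic forms on $\mathcal Y$ (\cite{Ste76}). As $N'$ is smooth over the $s$-disc, they pull back to holomorphic relative forms on $N'$. By \eqref{eq:wedge}, the $\eta_i$ remain linearly independent along $\{s=0\}$.

Now let $\mathcal E$ be the Hodge bundle of $\mathcal A\to\tX_U$. Its fiber at a point consists of the one-forms on the cover of the fiber based at that point. Evaluation at the base point gives a map $\mathcal E\to\Omega_{\tX_U/U}$. On $N'$, the $\eta_i$ are a frame of the canonical extension $\overline{\mathcal E}$ of the pullback of $\mathcal E$. We have thus obtained an injection
\[
\overline{\mathcal E}|_{s=0}\hookrightarrow\Omega_{N'/Z'}|_{s=0},
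\]
equivariant for the deck group of $N'\to N$. This group acts trivially on the target, and hence on the source. The eigenvalues of $\rho(\mu_E)$ are the eigenvalues of a generator on the source, together with their inverses. So they are all equal to $1$.
\end{proof}

\subsection{Finiteness of the monodromy}
\begin{prop}\label{prop:mon}
Consider a sequence of $r$-bounded fibrations of dimension $d$ as in Notation~\ref{nota}. For each of them there is a reduced divisor $D\supset\Supp B_Z$ on $\hZ$ such that, with $Z^\circ=\hZ_\reg\setminus D$ and $U\subset Z^\circ$, the following holds.
\begin{enumerate}
\item If a prime divisor $E\subset X$ dominates a prime divisor $P\not\subset D$, then $m_E=1$ and $\rho(\mu_E)=1$. Consequently, the image $Q$ of $\Pi$ in $\GL(\Lambda)\times\pi_1(Z^\circ)$ is an extension of $\pi_1(Z^\circ)$ by $\Phi/\Lambda$.
\item Along a subsequence, the $\hZ$ can be identified by homeomorphisms respecting $Z^\circ$ and the components of $D$. The extensions $Q\to\pi_1(Z^\circ)$ and the $Q$-modules $\Lambda$ can be identified compatibly.
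\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $C\subset\hZ$ be a general curve cut out by members of $|H|$. It avoids any given subset of codimension two. The restriction of $f$ over $C$ is a klt-trivial fibration. Its discriminant is $B_Z|_C$, and its moduli part has degree at most $r$. By Lemma~\ref{lem:curve}(1), its height satisfies $h\leq r$.

By Zarhin's trick, $(\mathcal A\times\mathcal A^\vee)^4$ has a principal polarization. Its classifying map is constant on the fibers of $\tX_U\to U$. So it gives a rational map $\varphi$ from $\hZ$ to the Satake compactification of $\mathsf A_{8g}$. The Hodge class $\lambda$ has degree $8h\leq8r$ on $C$.

The boundary of the Satake compactification is cut out by sections of a fixed multiple of $\lambda$, and one of these does not vanish on $\varphi(\hZ)$. Hence the sum $D_\infty$ of the prime divisors mapped into the boundary has bounded degree. Put $D=D_\infty\cup\Supp B_Z$. This has bounded degree too, since $M_Z\cdot C\geq0$ and the nonzero coefficients of $B_Z$ are at least $1/r$.

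Let $E$ dominate $P\not\subset D$. Then $m_E=1$ by \eqref{eq:mult}. As $P\not\subset D_\infty$, the abelian scheme has potentially good reduction along $E$, so $\rho(\mu_E)$ has finite order. It is unipotent by Lemma~\ref{lem:curve}(2), and hence trivial. The last assertion of (1) follows because the meridians of these $P$ normally generate the kernel of $\pi_1(U)\to\pi_1(Z^\circ)$.

(2) Let $Q_3\subset Q$ be the kernel of the action on $\Lambda/3\Lambda$. It has bounded index and meets $\Phi/\Lambda$ trivially. So $Q_3=\pi_1(Z_3)$ for an \'etale cover $Z_3\to Z^\circ$ of bounded degree. Let $C_3\subset Z_3$ be the preimage of $C\cap Z^\circ$. By the Lefschetz theorem, $C_3$ is connected and $\pi_1(C_3)\to Q_3$ is surjective.

The cover of $\tX_U$ trivializing $\Lambda/3\Lambda$ maps to $Z_3|_U$ with connected projective fibers, on which the monodromy is trivial. Its period map therefore descends to $Z_3|_U$. We restrict to $C_3$ and extend over the missing points, where the monodromy is also trivial. This gives a morphism of bounded degree from $C_3$ to the fine moduli space $\mathsf A_{8g}(3)$. It induces the representation $\rho^\sharp=(\rho\oplus\rho^\vee)^{\oplus4}$ on fundamental groups.

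The varieties $\hZ$, $C$ and the components of $D$ have bounded degree, as do the maps $C_3\to C$ and $C_3\to\mathsf A_{8g}(3)$. So these data are parametrized by a scheme of finite type. After a finite stratification, the families are topologically locally trivial (\cite{Ver76}), and the homotopy class of $C_3\to\mathsf A_{8g}(3)$ is locally constant. Along a subsequence we obtain the required homeomorphisms, and they identify the subgroups $Q_3\subset\pi_1(Z^\circ)$ and the representations $\rho^\sharp|_{Q_3}$.

By Lemma~\ref{lem:groups}(1), we may also fix the extension $Q$ and its subgroup $Q_3$. The $Q$-module $\Lambda\otimes\QQ$ is semisimple (\cite[4.2.6]{Del71}), and it embeds in the fixed module induced from $\rho^\sharp|_{Q_3}$. So it lies in a finite list. By the Jordan--Zassenhaus theorem, so does $\Lambda$.
\end{proof}

\section{Finiteness in Kodaira dimension zero}\label{sec:zero}

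\begin{thm}\label{thm:zero}
Let $V$ range over projective canonical $n$-folds with $K_V\sim_\QQ0$. Then the groups $\pi_1(V_\reg)^\rf$ and $\pi_1(V)^\rf$ form a finite list of virtually abelian groups.
\end{thm}

We argue by induction on $n$, the case $n=0$ being trivial. In Lemma~\ref{lem:H1} and Proposition~\ref{prop:aut}, the theorem is assumed in dimensions less than $n$.

\subsection{The fibered case}
\begin{lem}\label{lem:H1}
Let $V$ be a projective canonical $n$-fold with $K_V\sim0$ and $q(V)=0$. Let $f\colon V\to Z$ be a contraction such that $0<\dim Z<n$ and a resolution of $Z$ is rationally connected. Then $|H_1(V_\reg,\ZZ)|$ is bounded in terms of $n$.
\end{lem}
\begin{proof}
By induction and Proposition~\ref{prop:base}(2), we may apply Proposition~\ref{prop:mon}. For each component $P$ of $D$, let $m_P\leq r$ be the multiplicity of some prime divisor of $V$ dominating $P$. Shrink $U$ so that $V_\reg$ is a topological fiber bundle over $U$ with fiber $F_\reg$. The homology sequence of this bundle gives
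\[
|H_1(V_\reg,\ZZ)|\leq\bigl|H_1(F_\reg,\ZZ)_{\pi_1(U)}\bigr|\cdot\bigl|H_1(Z^\circ,\ZZ)/\langle m_P\mu_P\rangle\bigr|.
\]
The smooth locus of a normal projective variety has the same first Betti number as a resolution, because the exceptional divisors have independent classes. So the second group on the right is finite. It lies in a finite list by Proposition~\ref{prop:mon}.

The torsion of $H_1(F_\reg,\ZZ)$ is bounded by induction. The quotient by the torsion is $H_1(F,\ZZ)/\mathrm{torsion}$, and $\Lambda$ maps to it equivariantly with cokernel of order at most $|\Phi/\Lambda|$. It remains to bound $\Lambda_\Pi$, which lies in a finite list by Proposition~\ref{prop:mon}. The space $\Lambda_\Pi\otimes\QQ$ is dual to $H^1(F,\QQ)^{\pi_1(U)}$. This vanishes by the invariant cycle theorem (\cite[4.1.1]{Del71}), since $q(V)=0$. So $\Lambda_\Pi$ is finite.
\end{proof}

\subsection{Finite groups acting on irreducible factors}
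\begin{prop}\label{prop:aut}
A finite group $G$ of automorphisms of an $n$-dimensional irreducible factor $Y$ has order bounded in terms of $n$.
\end{prop}
\begin{proof}
The proof has five steps.

\medskip\noindent\textbf{Step 1.} We make some reductions. Every finite $p$-group has a self-centralizing normal abelian subgroup. So a bound for the abelian subgroups of $G$ bounds its Sylow subgroups, and hence $|G|$. We may thus assume that $G$ is abelian. Its character on $H^0(Y,K_Y)$ has bounded order (\cite[Corollary~1.5(i)]{HLS26}), so we may assume that $G$ preserves the volume form.

Replace $Y$ by a $G$-equivariant terminal crepant model on which invariant divisors are $\QQ$-Cartier. Then $\pi\colon Y\to V:=Y/G$ is quasi-\'etale, and $V$ is $\QQ$-factorial and canonical with $K_V\sim0$ and $q(V)=0$.

Suppose that $V$ has an effective divisor $\Theta$ with $0<\kappa(\Theta)<n$. For small rational $\delta>0$, a good minimal model $V_1$ of $(V,\delta\Theta)$ has a contraction to a variety of dimension $\kappa(\Theta)$. That variety is dominated by $Y$, so Lemma~\ref{lem:H1} applies to $V_1$. The extension $\CC(Y)/\CC(V)$ is unramified over every prime divisor of $V_1$. By purity, $G$ is a quotient of $H_1((V_1)_\reg,\ZZ)$, and we are done. From now on we assume that
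\begin{equation}\label{eq:prim}
\text{every divisor on $V$ of positive Iitaka dimension is big.}
\end{equation}

\medskip\noindent\textbf{Step 2.} Let $W=(Y\times Y)/G$ be the quotient by the diagonal action, with projections $p_1,p_2\colon W\to V$. Then $K_W\sim0$. We claim that $W$ is terminal.

Take an exceptional divisor over $W$. Let $w$ be a divisorial valuation of $Y\times Y$ above it, with inertia group $I\subset G$. The log discrepancy in question is $A_{Y\times Y}(w)/|I|$. If $I=1$, it exceeds $1$ because $Y\times Y$ is terminal.

Suppose that $I\neq1$. The group $I$ acts trivially on the residue field of $w$ and faithfully on $\CC(Y)$. So $w$ is nontrivial on both copies of $\CC(Y)$, and restricts there to $c_i\operatorname{ord}_{E_i}$ with integers $c_i\geq1$. The inertia group of $E_i$ contains $I$. Since $V$ is canonical, $A_Y(E_i)\geq|I|$. On a product of resolutions extracting $E_1$ and $E_2$, their preimages cross normally. Hence
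\[
A_{Y\times Y}(w)\geq c_1A_Y(E_1)+c_2A_Y(E_2)\geq2|I|,
\]
which proves the claim.

\medskip\noindent\textbf{Step 3.} Fix an ample Cartier divisor $L$ on $V$. Put $L_W=p_1^*L+p_2^*L$, $\epsilon=\epsilon(L_W)$, and $C=C_{2n}$. We claim that
\begin{equation}\label{eq:bal}
\gamma(L_W)\leq C\epsilon.
\end{equation}
Otherwise Theorem~\ref{thm:gap} gives a fibration $\psi\colon W\dashrightarrow S$ which is equivariant for the exchange of the two factors. We may assume that the exchange acts regularly on a projective $S$ and preserves a very ample class $H_S$. Let $\sigma\colon\widetilde W\to W$ be a resolution on which $\psi$ is a morphism, and put $H_W=\sigma_*\psi^*H_S$.

As $q(Y)=0$, we have $\Cl(Y\times Y)=\Cl(Y)\oplus\Cl(Y)$. The pullback of the class $H_W$ is invariant under $G$ and under the exchange. Hence $H_W\sim_\QQ p_1^*\Theta+p_2^*\Theta$ for a $\QQ$-divisor $\Theta$ on $V$. Since $H_W$ moves, $\kappa(\Theta)>0$. By \eqref{eq:prim}, $H_W$ is big.

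Write $\sigma^*H_W=\psi^*H_S+E$ with $E$ exceptional. Then $E$ is big on a general fiber of $\psi$. By Step~2, $K_{\widetilde W}-\delta E$ is $\QQ$-linearly equivalent to an effective divisor for small $\delta>0$. So the general fiber is of general type, a contradiction. This proves \eqref{eq:bal}.

Since $L_W^{2n}=\binom{2n}{n}|G|(L^n)^2$, we deduce that
\begin{equation}\label{eq:eps}
(C\epsilon)^n\geq|G|^{1/2}L^n.
\end{equation}

\medskip\noindent\textbf{Step 4.} For $g\in G$, let $\Delta_g\subset W$ be the image of $\{(gy,y)\mid y\in Y\}$. We claim that vanishing to order at least $j$ at the generic point of $\Delta_g$ imposes at most
\begin{equation}\label{eq:count}
\binom{j+n-1}{n}\left(\frac{(2m)^nL^n}{n!}+O(m^{n-1})\right)
\end{equation}
conditions on $H^0(W,mL_W)$, with an error term independent of $j$.

As $G$ is abelian, $(g,1)$ induces an automorphism of $W$ preserving $L_W$. So it suffices to treat $g=1$. Let $V^\circ\subset V$ be the image of the locus in $Y_\reg$ where $G$ acts freely. Its complement has codimension at least two. A section vanishing to order $i$ along $\Delta_1$ has a leading term in $H^0(V^\circ,\Sym^i\Omega_V(2mL))$.

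Take $a\gg0$ and a general complete intersection curve $C'\subset V^\circ$ of members of $|aL|$. The bundle $\Omega_V|_{C'}$ is nef by \cite{Miy87} and has degree zero. So all its symmetric powers are semistable of degree zero. A semistable bundle of slope $\nu$ on a curve has no sections if $\nu<0$, and otherwise has $h^0$ at most $\nu+1$ times its rank. Filtering sections by their order $b$ along $C'$, we get
\[
h^0(V^\circ,\Sym^i\Omega_V(2mL))\leq\binom{i+n-1}{n-1}\sum_{0\leq b\leq2m/a}\binom{b+n-2}{n-2}\bigl((2m-ab)a^{n-1}L^n+1\bigr).
\]
The sum over $b$ equals $(2m)^nL^n/n!+O(m^{n-1})$. Summing over $i<j$ gives \eqref{eq:count}.

\medskip\noindent\textbf{Step 5.} For $m\gg0$, put
\[
k=\lfloor\epsilon m/2\rfloor,\qquad N=\binom{k+2n}{2n},\qquad j=(8C+1)k.
\]
The system $|mL_W|$ generates $k$-jets at a very general point. Choose an $N$-dimensional subspace $\mathcal V\subset H^0(W,mL_W)$ mapping isomorphically onto these jets. Consider the determinant of the jet map
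\[
\mathcal V\otimes\mathcal O_{W_\reg}\to J^k(mL_W).
\]
Since $K_W\sim0$, this Wronskian is a nonzero section of $NmL_W$.

By \eqref{eq:eps}, the ratio of \eqref{eq:count} to $N$ tends, as $m\to\infty$, to
\[
\binom{2n}{n}\left(\frac{4(8C+1)}{\epsilon}\right)^nL^n\leq\binom{2n}{n}\frac{(4C(8C+1))^n}{|G|^{1/2}}.
\]
We show that the right-hand side is at least $1/2$, which bounds $|G|$. Suppose it is smaller. For each $g$, the space $\mathcal V$ then has a basis in which at least $N/2$ elements vanish to order at least $j$ along $\Delta_g$. Their derivatives of order at most $k$ vanish there to order at least $8Ck$. A change of basis only rescales the Wronskian. So it vanishes to order at least $4CkN$ along \emph{every} $\Delta_g$. Dividing its divisor by $Nm$, we obtain an effective $\QQ$-divisor $\Theta_W\sim_\QQ L_W$ whose multiplicity along each $\Delta_g$ is at least
\[
\beta:=4Ck/m>C\epsilon.
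\]

For a general $y\in Y$, pull $\Theta_W$ back to $Y\times\{y\}$. We obtain an effective $\Theta_y\sim_\QQ\pi^*L$ with multiplicity at least $\beta$ at all $|G|$ points of the orbit of $y$. Then $\frac1{|G|}\pi_*\Theta_y\sim_\QQ L$ has multiplicity at least $\beta$ at $\pi(y)$. Pulling back by $p_1$ and adding an effective representative of $p_2^*L$, we find $\gamma(L_W)\geq\beta$. This contradicts \eqref{eq:bal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zero}}
\begin{proof}
Take a quasi-\'etale cover $A\times Y\to V$ as in Theorem~\ref{thm:dec}, with $Y=\prod Y_i$ and $a=\dim A$. By Proposition~\ref{prop:aut}, the Galois quasi-\'etale covers of $Y_i$ have bounded degree. Replacing $Y_i$ by the largest one, we may assume that $\pi_1((Y_i)_\reg)^\rf=1$. Then $\Psi=\pi_1(V_\reg)^\rf$ contains $\pi_1(A)$ with finite index. After an isogeny, we may assume that $\pi_1(A)$ is normal in $\Psi$.

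We have $\Aut(A\times Y)=\Aut(A)\times\Aut(Y)$, since $q(Y)=0$ and $\Aut^0(Y)=1$. So $\Psi$ acts faithfully on $\CC^a\times Y$, factor by factor. Its largest finite normal subgroup $T$ centralizes $\pi_1(A)$. Thus $T$ acts on $\CC^a$ by translations of finite order, that is, trivially. Hence $T\subset\Aut(Y)$.

The pullbacks of the tangent sheaves of the $Y_i$ are stable of slope zero and pairwise non-isomorphic, so $\Aut(Y)$ permutes the factors. A subgroup of $T$ of index at most $n!$ therefore embeds in $\prod\Aut(Y_i)$. By Proposition~\ref{prop:aut}, $|T|$ is bounded. By Lemma~\ref{lem:groups}(3), $\Psi$ lies in a finite list.

Finally, $\pi_1(V)$ is the quotient of $\pi_1(V_\reg)$ by the meridians of the exceptional divisors of a resolution. These have finite order by Theorem~\ref{thm:local}. So $\pi_1(V)^\rf$ is the quotient of $\Psi$ by the normal closure of a set of torsion elements. By Lemma~\ref{lem:groups}(2), there are finitely many such quotients.
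\end{proof}

\begin{cor}\label{cor:pairs}
Let $(F,B_F)$ range over projective klt pairs of dimension at most $d$ with $K_F+B_F\sim_\QQ0$. Then the groups $\pi_1(F)^\rf$ form a finite list of virtually abelian groups. If $\dim F\leq3$, then $\pi_1(F)$ is residually finite.
\end{cor}
\begin{proof}
Let $S$ be a smooth projective model of the base of the maximal rationally connected fibration of a resolution of $F$. Then $\kappa(S)=0$ by \cite{Zha05}, and $\pi_1(F)\cong\pi_1(S)$ by \cite[Theorem~5.2]{Kol93} and Theorem~\ref{thm:local}(1). Apply Theorem~\ref{thm:zero} to a good minimal model of $S$. If $\dim S\leq3$, then $\pi_1(S)$ is virtually abelian, by the classification of surfaces and \cite{NS95}.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{cor:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
Replace $(X,B)$ by a good minimal model, with Iitaka fibration $f\colon X\to Z$ and general fiber $F$. Let $R_X\subset\pi_1(X)$ be the image of $R(\pi_1(F))$. We shall prove that
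\begin{equation}\label{eq:goal}
\text{the groups $\pi_1(X)/R_X$ form a finite list.}
\end{equation}
This gives (1), because $R_X\subset R(\pi_1(X))$. It gives (2), because $R_X=1$ when $\pi_1(F)$ is residually finite, which holds for $\dim F\leq3$ by Corollary~\ref{cor:pairs}.

If $Z$ is a point, \eqref{eq:goal} is Corollary~\ref{cor:pairs}. So take a sequence of pairs with $\dim Z>0$. We omit the index and pass to subsequences freely. By Corollary~\ref{cor:pairs} and Proposition~\ref{prop:base}(1), Proposition~\ref{prop:mon} applies with $\hZ=Z$. We may thus regard the spaces $Z\supset Z^\circ$, the components of $D$, the extension $Q\to\pi_1(Z^\circ)$, and the $Q$-module $\Lambda$ as fixed.

\medskip\noindent\textbf{Step 1.} We remove the singular fibers over divisors outside $D$. Use the action of Lemma~\ref{lem:affine}, and let $\Pi_1$ be the image of $\Pi$ in $\operatorname{Aff}(\Lambda\otimes\QQ)\times\pi_1(Z^\circ)$.

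Suppose that $E\subset X$ dominates a prime divisor $P\not\subset D$. By Proposition~\ref{prop:mon}(1), $\mu_E$ maps to a meridian of $P$ and has trivial linear part. As it has a fixed point, it acts trivially. Divide $\Pi$ by these $\mu_E$ and by $\ker(\pi_1(F)\to\Phi)$. The resulting group maps onto $\Pi_1$, and the kernel of its map to $\pi_1(Z^\circ)$ is the image of $\Phi$. Since $\Phi$ acts faithfully, this group equals $\Pi_1$. We obtain exact sequences
\[
1\to\Phi\to\Pi_1\to\pi_1(Z^\circ)\to1,\qquad1\to\Lambda\to\Pi_1\to Q\to1.
\]

\medskip\noindent\textbf{Step 2.} We bound the extension class together with one relation for each component $P$ of $D$. Choose a prime divisor of $X$ dominating $P$, of multiplicity $m_P\leq r$. Let $\nu_P\in\Pi_1$ be its meridian, conjugated so that it lies over $\mu_P^{m_P}$ for a fixed meridian $\mu_P$. Since $\Phi/\Lambda$ is finite, we may assume that $m_P$ and the image $q_P\in Q$ of $\nu_P$ are fixed. Put
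\[
\Pi_2=\Pi_1/\langle\!\langle\nu_P\rangle\!\rangle,\qquad O=\pi_1(Z^\circ)/\langle\!\langle\mu_P^{m_P}\rangle\!\rangle.
\]
The sequence $\Phi\to\Pi_2\to O\to1$ is exact. We claim that the homomorphisms $\Pi_2\to O$ form a finite list.

Fix a finite presentation of $Q$ with generators $q_1,\dots,q_s$ and the $q_P$, and with relators $w_1,\dots,w_t$. Lift the generators to $\Pi_1$, using $\nu_P$ for $q_P$. The relators take values $\ell=(\ell_1,\dots,\ell_t)\in\Lambda^t$, and $\ell$ determines $\Pi_1$ together with the lifts.

Let $c$ be the tuple of translation parts of the lifts. Composing affine maps shows that $\ell=J(c)$, where $J$ is an integral linear map depending only on the presentation and on the $Q$-module $\Lambda$. Put
\[
\Xi=\Lambda^s\oplus\bigoplus_P(1-q_P)\Lambda.
\]
Each $\nu_P$ has a fixed point, so $c\in\Xi\otimes\QQ$. We may multiply the first $s$ lifts by elements of $\Lambda$, and conjugate each $\nu_P$ by an element of $\Lambda$. This leaves $\Pi_2$ unchanged and alters $c$ by an arbitrary element of $\Xi$. Hence $\Pi_2\to O$ is determined by the class of $\ell$ in the finite group
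\[
\bigl(J(\Xi\otimes\QQ)\cap\Lambda^t\bigr)/J(\Xi).
\]
This proves the claim. From now on $\Pi_2\to O$ is fixed.

\medskip\noindent\textbf{Step 3.} We show that the meridians of all prime divisors $E\subset\tX\setminus\tX_U$ lie in a fixed finite set of conjugacy classes of $\Pi_2$.

By \eqref{eq:mult}, we have $B_Z\geq\sum_P(1-1/m_P)P$. The generalized pair on $Z$ is klt, so locally on $Z$ there is a klt boundary $\Delta\geq B_Z$. By Theorem~\ref{thm:local}(2), $Z$ is covered by finitely many connected open sets $N_i$ such that $\pi_1(N_i\cap Z^\circ)$ has finite image in $O$. This is a topological condition, so one cover serves for the whole sequence. Let $G_i\subset\Pi_2$ be the preimages of these finite groups. They are fixed groups, each containing the image of $\Lambda$ with finite index. Every $\mu_E$ is conjugate into some $G_i$. By Lemma~\ref{lem:groups}(2), it suffices to show that $\mu_E$ has finite order in $\Pi_2$.

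Let $\Lambda_0\subset\Lambda$ be generated by the elements $(\rho(\nu)-1)y$, where $y\in\Lambda$ and $\nu$ is conjugate to some $\nu_P$. These elements are commutators $[\nu,y]$, so $\Lambda_0$ dies in $\Pi_2$. The affine action of $\Pi_1$ descends to $(\Lambda/\Lambda_0)\otimes\QQ$. There each $\nu_P$ has trivial linear part and a fixed point, so it acts trivially. Thus $\Pi_2$ acts on $(\Lambda/\Lambda_0)\otimes\QQ$.

A positive power of $\mu_E$ equals, in $\Pi_2$, the image of some $y\in\Lambda$. By Lemma~\ref{lem:affine}(2), translation by $y$ has a fixed point on $(\Lambda/\Lambda_0)\otimes\QQ$. So a positive multiple of $y$ lies in $\Lambda_0$, and $\mu_E$ has finite order.

\medskip\noindent\textbf{Step 4.} Let $\Pi_3$ be the quotient of $\Pi_2$ by all these meridians. By Step~3, the groups $\Pi_3$ form a finite list, and they are finitely presented.

On the other hand, $\pi_1(X)=\pi_1(\tX)$ is the quotient of $\Pi$ by all the $\mu_E$. By Step~1, $\Pi_3$ is therefore the quotient of $\pi_1(X)$ by the image of $\ker(\pi_1(F)\to\Phi)$. So the kernel of $\pi_1(X)/R_X\to\Pi_3$ is a quotient of the largest finite normal subgroup of $\pi_1(F)^\rf$. Its order is bounded by Corollary~\ref{cor:pairs}. Now \eqref{eq:goal} follows from Lemma~\ref{lem:groups}(1).
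\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The Iitaka volumes satisfy the DCC by \cite[Corollary~1.2]{HLS26}. So $v_d$ is defined and has well-ordered image. Its fibers are finite by Theorem~\ref{main}(1). For (2), note that $H_1(X,\ZZ)$ is the abelianization of $\pi_1(X)^\rf$, and that its torsion is dual to that of the N\'eron--Severi group.
\end{proof}

\section{Remarks on the hypotheses}

\begin{ex}\label{ex:dolg}
For $m\geq3$, perform logarithmic transformations of order $m$ along two smooth fibers of a rational elliptic surface with a section. We obtain a projective surface $S_m$ with
\[
\pi_1(S_m)\cong\ZZ/m\ZZ,\qquad\vol_1(K_{S_m})=1-2/m.
\]
So an upper bound on the Iitaka volume is not enough in Theorem~\ref{main}. Let $B_m$ be the sum of the reductions of the two multiple fibers. Then $(S_m,B_m)$ is lc with Iitaka volume $1$ for every $m$. So klt cannot be weakened to lc.
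\end{ex}

\begin{ex}
Primary Kodaira surfaces have trivial canonical bundle and first homology $\ZZ^3\oplus\ZZ/m\ZZ$, with $m$ arbitrary. Hence Theorem~\ref{main} does not extend to compact complex manifolds. For their elliptic fibrations, the affine action of Lemma~\ref{lem:affine} does not exist.
\end{ex}

\end{document}
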